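# An elementary proof that the LMO invariant recovers the perturbative invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuriya, Le and Ohtsuki proved that the weight system of a simple Lie algebra $\mathfrak g$ takes the LMO invariant of a rational homology 3-sphere to its perturbative $\mathfrak g$ invariant. We give a short proof that uses no wheeling, no Duflo isomorphism and no reduction from $\mathfrak g$ to a Cartan subalgebra. The two surgery formulas apply two linear functionals on $U(\mathfrak g)$ to the same element. Both functionals satisfy the heat equation, and both are eigenvectors for tensoring with the adjoint representation. A comparison of one leading coefficient then shows that they are proportional.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of dimension $n$ and rank $r$, with $N=(n-r)/2$ positive roots. Normalize the invariant form so that short roots have square length 2. Let $\hat W_{\mathfrak g}$ be the associated weight system, with a factor $\hbar^d$ on diagrams of degree $d$. Write $\hat Z^{\rm LMO}$ for the LMO invariant ($\hat\Omega$ in [LMO]) and $\tau^{\mathfrak g}$ for the perturbative invariant [O1, Le], with $q=e^\hbar$.

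**Theorem 1** (Kuriya–Le–Ohtsuki). *For every simple Lie algebra $\mathfrak g$ and every rational homology 3-sphere $M$,*
$$\hat W_{\mathfrak g}\big(\hat Z^{\rm LMO}(M)\big)=|H_1(M;\mathbb Z)|^{N}\,\tau^{\mathfrak g}(M).$$

### Earlier work

The theorem was conjectured in [LMO] and proved for $\mathfrak{sl}_2$ by Ohtsuki [O2]. The general case was announced by Bar-Natan, Garoufalidis, Rozansky and Thurston [Å1], and Kuriya [Ku] gave a partial proof. The only complete proofs we know are the two in [KLO]. Beyond the surgery formulas for the two invariants, each of them uses:

1. the wheeling theorem [BLT], through the wheeled surgery formula of Bar-Natan and Lawrence [BL];
2. the Duflo isomorphism and its compatibility with the Harish-Chandra isomorphism;
3. the Weyl integration formula, or Harish-Chandra's formula for the radial part of the Laplacian;
4. the strange formula of Freudenthal and de Vries;
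5. a separate passage from knots to links, by induction on components or by the theory of finite type invariants.

### What is new

The proof below uses none of these five ingredients. From Lie theory it needs only first-course material: the Poincaré–Birkhoff–Witt (PBW) theorem, complete reducibility, and Weyl's character and dimension formulas. From topology it needs only the surgery formulas and the connected sum reduction recalled in Section 3, which are also the starting point of [KLO].

Everything rests on one identity. To state it we fix some notation.

Let $U=U(\mathfrak g)$, with coproduct $\Delta$. A *word of length $k$* is a product of $k$ elements of $\mathfrak g$, called its letters. Let $U_k$ be the span of the words of length at most $k$. Let $x_1,\dots,x_n$ be an orthonormal basis of $\mathfrak g$, and put $C=\frac12\sum x_i^2\in U$. Let
$$\sigma:U\to S(\mathfrak g)=\mathbb C[x_1,\dots,x_n]$$
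be the inverse of symmetrization. It respects coproducts, as one sees on the powers $y^k$ with $y\in\mathfrak g$, which span.

Let $\mathfrak h$ be a Cartan subalgebra, $\rho$ the half-sum of the positive roots, and $V_{\lambda-\rho}$ the irreducible module of highest weight $\lambda-\rho$. On this module $C$ acts by $\frac12(|\lambda|^2-|\rho|^2)$. Put
$$\chi_u(\lambda)=\operatorname{tr}(u\mid V_{\lambda-\rho}),\qquad D(\lambda)=\chi_1(\lambda)=\prod_{\alpha>0}\frac{(\lambda,\alpha)}{(\rho,\alpha)}.$$
For $u\in U_k$, the function $\chi_u$ is a polynomial on $\mathfrak h^*$ of degree at most $N+k$. Indeed, by complete reducibility $u$ is a central element of $U_k$ plus commutators. By PBW, that central element acts on a highest weight vector by a polynomial in $\lambda$ of degree at most $k$.

On polynomials on $\mathfrak g^*$ or on $\mathfrak h^*$, let $E_t$ be the Gaussian expectation of variance $-1/t$. On a product of linear functions it is given by Wick's formula
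$$E_t(y_1\cdots y_k)=\sum_{\text{pairings}}\ \prod_{\text{pairs }\{a,b\}}\frac{-(y_a,y_b)}{t}.\tag{1}$$
For $u\in U$ and a formal variable $t$, put
$$P_t(u)=e^{-t|x|^2/2}\,\sigma(e^{tC}u)\in S(\mathfrak g)[[t]]$$
and
$$a_t(u)=E_t\big(P_t(u)\big),\qquad b_t(u)=e^{-t|\rho|^2/2}\,E_t(D\chi_u).$$
Both are Laurent series in $t$; for $a_t$ this follows from Lemma 3.

**Theorem 2.** *There is a constant $c\neq0$ such that $c\,a_t(u)=t^N b_t(u)$ for all $u\in U$.*

With $t=f\hbar$, the functionals $a_t$ and $b_t$ are exactly what the two surgery formulas apply to a component of framing $f$. Theorem 2 takes the place of [KLO, Proposition 3.2]. It leaves the framing factor $e^{tC}$ inside $U$, so wheeling is not needed. It holds for all $u$, invariant or not, so links are no harder than knots.

Theorem 2 can be viewed as a formal Plancherel formula. Our contribution is to prove it by a uniqueness argument (Lemma 5) and to deduce Theorem 1 from it directly.

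Some ideas are borrowed. The use of the coalgebra property of $\sigma$ together with integration by parts comes from the proof of handle slide invariance in [Å1, Å2]. The computation (7) is the continuous form of the identity $\omega\otimes V=(\dim V)\,\omega$ for the surgery colour $\omega$ of [RT]. Lemma 5 resembles the usual uniqueness proof for formal heat kernels [BGV, Chapter 2].

## 2. Proof of Theorem 2

### 2.1. Gaussian integrals

In this subsection $x=(x_1,\dots,x_m)$ denotes orthonormal coordinates on $\mathfrak g^*$ or $\mathfrak h^*$. Give the monomial $t^jx^\gamma$ the *order* $|\gamma|-2j$. Call $p\in\mathbb C[x][[t]]$ *tame* if it has only finitely many monomials above any given order. The order of $p$ is the largest order of its monomials.

By (1), $E_t$ sends a monomial of order $w$ to a multiple of $t^{-w/2}$. So $E_t$ extends to tame series, and it may be applied termwise to any sum of tame series whose orders tend to $-\infty$.

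For $F=e^{t|x|^2/2}p$ with $p$ tame, put
$$\int F=t^{-m/2}E_t(p)\in\mathbb C((t^{1/2})).$$
Write $O(t^e)$ for a series with no power of $t$ below $t^e$. Three rules hold.

- **(G1)** If $p$ has order at most $w$, then $\int F=O(t^{-(m+w)/2})$.
- **(G2)** $\int\partial_tF=\frac{d}{dt}\int F$.
- **(G3)** $\int\varphi(\partial)F=\varphi(0)\int F$ for every power series $\varphi$ in $\partial_1,\dots,\partial_m$ with complex coefficients. In particular, by Taylor's formula, $\int$ is translation invariant.

Rule (G1) is clear. If $p$ is a polynomial in $x$ and $t$, then for real $t<0$,
$$\int_{\mathbb R^m}F\,dx=(-2\pi/t)^{m/2}E_t(p).\tag{2}$$
For such $p$, rule (G2) and the identity $\int\partial_iF=0$ are therefore ordinary calculus. Applying $\partial_t$ or $\partial_i$ to $F$ amounts to applying $\partial_t+|x|^2/2$ or $\partial_i+tx_i$ to $p$. These operators shift orders by $+2$ and $-1$ respectively. Hence both identities extend termwise to tame $p$. Since each $\partial_i$ lowers the order, $\varphi(\partial)F$ may be integrated termwise in $\varphi$, which gives (G3).

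### 2.2. Two expansions

**Lemma 3.** *For $u\in U_k$ we have $P_t(u)=\sum_j t^jp_j/j!$ with $\deg p_j\le k+3j/2$. So the $j$th term has order at most $k-j/2$, and $P_t(u)$ is tame of order at most $k$.*

*Proof.* Let $\sigma_1(v)\in\mathfrak g$ be the linear part of $\sigma(v)$. The degree $i$ part of a polynomial is obtained by taking its coproduct into $i$ factors, keeping the linear part of each factor, multiplying, and dividing by $i!$. Since $\sigma$ respects coproducts, we get the classical formula
$$\sigma(y_1\cdots y_l)=\sum_{\Pi}\ \prod_{J\in\Pi}\sigma_1(y_J).\tag{3}$$
Here $\Pi$ runs over the partitions of $\{1,\dots,l\}$ into nonempty blocks, and $y_J$ is the subword indexed by $J$.

We may assume that $u$ is a word of length $k$. Apply (3) to $C^mu$, where each factor $C$ supplies two letters. Call a factor $C$ *free* in $\Pi$ if both its letters are singleton blocks. A free factor contributes $|x|^2/2$, and deleting it does not affect the other blocks. Hence
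$$\sigma(C^mu)=\sum_j\binom mj\big(|x|^2/2\big)^{m-j}p_j,$$
where $p_j$ is the contribution to $\sigma(C^ju)$ of the partitions with no free factor. This says that $P_t(u)=\sum_j t^jp_j/j!$.

In a partition with no free factor, at least $j$ of the $2j+k$ letters lie in blocks of size at least two. So there are at most $2j+k-j/2$ blocks. ∎

Let $\operatorname{tr}_{\rm ad}:U\to\mathbb C$ be the trace in the adjoint representation. Since $\mathfrak g$ is simple, there is a constant $\kappa\ne0$ such that
$$\operatorname{tr}_{\rm ad}(1)=n,\qquad \operatorname{tr}_{\rm ad}(y)=0,\qquad \operatorname{tr}_{\rm ad}(yy')=\kappa\,(y,y')\qquad(y,y'\in\mathfrak g).$$
Define
$$R=(\mathrm{id}\otimes\operatorname{tr}_{\rm ad})\Delta:U\to U,\qquad R_tu=e^{-tC}R(e^{tC}u)\in U[[t]].$$
Say that an element of $U[t]$ has order at most $w$ if it lies in the sum of the spaces $t^jU_l$ with $l-2j\le w$.

**Lemma 4.** *If $u$ is a word of length $k$, then*
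$$R_tu=nu+\kappa\Big(t^2Cu+\big(k+\tfrac n2\big)\,tu\Big)+v+\sum_{i\ge3}v_i,\tag{4}$$
*where $v\in U_{k-2}$ (so $v=0$ if $k<2$) and $v_i\in U[t]$ has order at most $k-i$.*

*Proof.* Write $u=y_1\cdots y_k$ and $\Omega=\sum x_i\otimes x_i$. Then $\Delta C=C\otimes1+\Omega+1\otimes C$, and the three summands commute. Thus
$$R_tu=(\mathrm{id}\otimes\operatorname{tr}_{\rm ad})\Big(e^{t\Omega}\,e^{t(1\otimes C)}\prod_{a=1}^k(y_a\otimes1+1\otimes y_a)\Big).$$
Expand, and sort the terms by the number $i$ of letters in the second tensor factor. Starting from $u\otimes1$, each factor $t\Omega$ and each choice of $1\otimes y_a$ adds one such letter and lowers the order by one. Each factor $t(1\otimes C)$ adds two and lowers the order by two. So the terms with a given $i$ are finite in number and contribute order at most $k-i$.

The term with $i=0$ gives $nu$, and those with $i=1$ give $0$. For $i=2$ there are four kinds of terms.

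- The term $\frac12t^2\Omega^2(u\otimes1)$ gives $\kappa t^2Cu$.
- The term $tu\otimes C$ gives $\kappa\frac n2\,tu$.
- The terms $t\Omega\,(u_a\otimes y_a)$, where $u_a$ is $u$ with $y_a$ omitted, give $\kappa t\sum_a y_au_a$. This is $\kappa k\,tu$ plus an element of $tU_{k-1}$, which we put into $v_3$.
- The terms with two of the $y_a$ in the second factor give an element $v\in U_{k-2}$. ∎

### 2.3. Uniqueness

Consider the following conditions on a linear map $\mu:U\to\mathbb C((t^{1/2}))$.

- **(i)** $\mu(u)=O(t^{-(n+k)/2})$ for all $k$ and all $u\in U_k$.
- **(ii)** $\mu(Cu)=\frac d{dt}\mu(u)$ for all $u\in U$.
- **(iii)** $\mu(R_tu)=n\,\mu(u)$ for all $u\in U$.

In (iii), $\mu$ is extended $t$-linearly and applied termwise. The sum converges by (i) and Lemma 4.

**Lemma 5.** *If $\mu\ne0$ satisfies* (i)–(iii)*, then the coefficient of $t^{-n/2}$ in $\mu(1)$ is nonzero.*

*Proof.* For each word $u$ with $\mu(u)\neq0$, of length $k$ say, write
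$$\mu(u)=\beta\,t^{e}+\text{higher powers},\qquad \beta\neq0,\qquad e=\frac{s-n-k}{2}.$$
By (i), $s$ is a nonnegative integer. Choose a word with $s$ minimal and, subject to that, with $k$ minimal.

Apply $\mu$ to (4), cancel $n\mu(u)$ using (iii), and take the coefficient of $t^{e+1}$. The minimality of $s$ gives $\mu(v_i)=O(t^{e+i/2})$, so the $v_i$ contribute nothing. The element $v$ is a combination of words of length at most $k-2$. By the minimality of $k$, each of these is killed by $\mu$ or has a strictly larger $s$. So $v$ contributes nothing either. By (ii), what remains is
$$0=\kappa\beta\Big(e+k+\frac n2\Big)=\kappa\beta\,\frac{s+k}{2}.$$
Hence $s=k=0$. That is, $u=1$ and $e=-n/2$. ∎

### 2.4. Two solutions

Put
$$A(u)=\int_{\mathfrak g^*}\sigma(e^{tC}u)=t^{-n/2}a_t(u),\qquad B(u)=\int_{\mathfrak h^*}D\,\chi_{e^{tC}u}=t^{-r/2}b_t(u).$$
We check that both satisfy (i)–(iii).

*Condition* (i) follows from (G1). For $A$ use Lemma 3. For $B$ use $\deg(D\chi_u)\le 2N+k$ and $r+2N=n$.

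*Condition* (ii) follows from (G2), since $\partial_t(e^{tC}u)=e^{tC}Cu$.

*Condition* (iii). Let $g=e^{tC}u$, so that $Rg=e^{tC}R_tu$. The orders in (4) tend to $-\infty$, so termwise integration gives
$$A(R_tu)=\int_{\mathfrak g^*}\sigma(Rg),\qquad B(R_tu)=\int_{\mathfrak h^*}D\,\chi_{Rg}.$$

The coproduct of $S(\mathfrak g)$ is given by Taylor's formula $p\mapsto\sum_\gamma\partial^\gamma p\otimes x^\gamma/\gamma!$. Since $\sigma$ respects coproducts,
$$\sigma(Rg)=\varphi(\partial)\,\sigma(g),\qquad\text{where}\quad\varphi(\partial)=\sum_\gamma\operatorname{tr}_{\rm ad}\big(\sigma^{-1}(x^\gamma)\big)\frac{\partial^\gamma}{\gamma!}.\tag{5}$$
Here $\varphi(0)=n$, so (G3) gives $A(R_tu)=nA(u)$.

For $B$, let $\alpha$ run over the $n$ weights of the adjoint representation, counted with multiplicity. Multiplying Weyl's character formula by the Weyl-invariant sum $\sum_\alpha e^\alpha$ shows that
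$$V_{\lambda-\rho}\otimes\mathfrak g\cong\bigoplus_\alpha V_{\lambda+\alpha-\rho}$$
whenever all the weights $\lambda+\alpha-\rho$ are dominant. For $h\in U$, the trace of $h$ on the left side is $\chi_{Rh}(\lambda)$. These $\lambda$ are Zariski dense, so we obtain the polynomial identities
$$\chi_{Rh}(\lambda)=\sum_\alpha\chi_h(\lambda+\alpha),\qquad nD(\lambda)=\sum_\alpha D(\lambda+\alpha),\tag{6}$$
the second being the case $h=1$ of the first. By translation invariance and the symmetry $\alpha\mapsto-\alpha$,
$$B(R_tu)=\sum_\alpha\int D(\lambda)\,\chi_g(\lambda+\alpha)=\int\Big(\sum_\alpha D(\lambda-\alpha)\Big)\chi_g(\lambda)=nB(u).\tag{7}$$

*End of the proof of Theorem 2.* The polynomial $D^2$ is homogeneous of degree $2N$, so $E_t(D^2)=c\,t^{-N}$ for a constant $c$. We have $c\neq0$ by (2), because $D$ is real and not identically zero on the real span of the roots. Thus the coefficient of $t^{-n/2}$ in $B(1)$ is $c$. In $A(1)$ it is $1$, by Lemma 3 with $p_0=1$.

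The map $B-cA$ satisfies (i)–(iii), so it vanishes by Lemma 5. Multiplying by $t^{n/2}$ gives $c\,a_t=t^Nb_t$. ∎

## 3. Proof of Theorem 1

### 3.1. The two invariants

Let $L$ be a link in $S^3$ with $\ell$ components, pairwise linking numbers zero, and nonzero framings $f_1,\dots,f_\ell$. Let $M_L$ be the result of surgery on $L$, so that $|H_1(M_L;\mathbb Z)|=\prod|f_j|$. Put $t_j=f_j\hbar$, and let $K_j$ be the unknot with framing $\operatorname{sign}f_j$.

Let $L^0$ be $L$ with all framings changed to zero, and let $T$ be a string link with closure $L^0$. Let $Z$ be the Kontsevich integral, $\nu$ its value on the unknot, and $\Delta^{(\ell)}$ the $\ell$-fold cabling map. Put
$$\check Z(T)=\nu^{\otimes\ell}\,\Delta^{(\ell)}(\nu)\,Z(T),\qquad z=\hat W_{\mathfrak g}\big(\check Z(T)\big)=\sum_{d\geq 0}\hbar^dz_d\in U^{\otimes\ell}[[\hbar]].$$
The value of $\nu$ will not be needed. We also write $\sigma$ for the inverse of symmetrization on Jacobi diagrams [BN]. A *strut* is a component of a diagram consisting of a single edge, and $s_j$ is the strut with both legs labelled $j$.

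We use the following three standard facts.

**(F1) The LMO invariant** ([Å2, §§1–2] and [Å3, Theorem 1]). The series $\sigma\check Z(T)$ contains no struts, because the linking matrix of $T$ is zero. Restoring the framings multiplies $\check Z(T)$ by $\prod_j\exp(f_jc_j/2)$, where $c_j$ is an isolated chord on strand $j$. One has
$$\sigma\Big(\prod_j\exp(f_jc_j/2)\cdot\check Z(T)\Big)=\exp_\sqcup\Big(\sum_jf_js_j/2\Big)\sqcup Y,$$
where $Y$ contains no struts and has constant term 1. The Århus integral $G(L)$ is the sum of all ways of gluing all legs of $Y$ in pairs with equal labels, with a factor $-1/f_j$ for each pair labelled $j$. Then
$$\hat Z^{\rm LMO}(M_L)=G(L)\Big/\prod_jG(K_j).$$

**(F2) The perturbative invariant** ([Le, §5], recalled in [KLO, §6.3]). Let $Q(\lambda_1,\dots,\lambda_\ell)$ be the quantum invariant of $L^0$ with colours $V_{\lambda_j-\rho}$, multiplied by the quantum dimensions of the colours. The Kontsevich integral recovers the quantum link invariants [Ka, LM], so
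$$Q(\lambda_1,\dots,\lambda_\ell)=\prod_jD(\lambda_j)\cdot\operatorname{tr}\big(z\mid V_{\lambda_1-\rho}\otimes\dots\otimes V_{\lambda_\ell-\rho}\big).$$
Let $I(L)$ be obtained from $Q$ by applying $q^{-f_j|\rho|^2/2}E_{t_j}$ in each variable $\lambda_j$, termwise in $\hbar$. Then
$$\tau^{\mathfrak g}(M_L)=I(L)\Big/\prod_jI(K_j).$$

**(F3) Connected sums.** Both invariants are multiplicative under connected sum [LMO, Le]. The connected sum of any rational homology 3-sphere with suitable lens spaces $L(m_i,1)$ has the form $M_L$ for a link $L$ as above [O1].

### 3.2. The comparison

By (F2) and the definition of $b_t$,
$$I(L)=\sum_d\hbar^d\,(b_{t_1}\otimes\dots\otimes b_{t_\ell})(z_d).\tag{8}$$
We claim that likewise
$$\hat W_{\mathfrak g}\big(G(L)\big)=\sum_d\hbar^d\,(a_{t_1}\otimes\dots\otimes a_{t_\ell})(z_d).\tag{9}$$

The weight system commutes with $\sigma$ and respects products. In the $j$th tensor factor it sends $c_j$ to $2\hbar C$ and $s_j$ to $\hbar|x|^2$. So (F1) gives
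$$\hat W_{\mathfrak g}(Y)=\sum_d\hbar^d\,(P_{t_1}\otimes\dots\otimes P_{t_\ell})(z_d).\tag{10}$$
Gluing two legs contracts them with the invariant form and lowers the degree by one. Hence, by (1),
$$\hat W_{\mathfrak g}\big(G(L)\big)=(E_{t_1}\otimes\dots\otimes E_{t_\ell})\,\hat W_{\mathfrak g}(Y).$$

It remains to see that this operator may be applied to (10) termwise. A connected diagram with $v\ge1$ trivalent vertices has at most $v+2\le3v$ legs. So a strutless diagram of degree $d$, which has $2d$ vertices in all, has at most $3d/2$ legs. Since $\sigma\check Z(T)$ is strutless, $z_d$ is a sum of tensor products of words of total length at most $3d/2$. Give $\hbar$ order $-2$. By Lemma 3, the $d$th term of (10) is tame of order at most $-d/2$. These orders tend to $-\infty$, which proves (9).

Now apply Theorem 2 in each tensor factor of (9) and compare with (8):
$$\hat W_{\mathfrak g}\big(G(L)\big)=\prod_j\frac{(f_j\hbar)^N}{c}\cdot I(L).$$
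Divide by the same identity for $K_1,\dots,K_\ell$. This is allowed because $G(K_j)$ has constant term 1. We obtain
$$\hat W_{\mathfrak g}\big(\hat Z^{\rm LMO}(M_L)\big)=\prod_j|f_j|^N\cdot\tau^{\mathfrak g}(M_L)=|H_1(M_L;\mathbb Z)|^N\,\tau^{\mathfrak g}(M_L).$$

Finally let $M$ be any rational homology 3-sphere, and choose lens spaces as in (F3). We have proved the theorem for their connected sum with $M$, and also for each lens space, since it is surgery on an unknot. Both sides of the theorem are multiplicative under connected sum. The lens space factors have constant term 1, so they can be cancelled. This proves Theorem 1. ∎
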